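\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\al}{\bar\alpha}
\newcommand{\be}{\bar\beta}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Positivity for the open PASEP of hook type]{Positivity for the open multispecies PASEP\\ of hook type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tree-like tableaux show that the stationary weights of the open PASEP are polynomials with nonnegative coefficients in the inverse boundary rates $1/\alpha$ and $1/\beta$. We extend this positivity to a family of chains of rank two: the open multispecies PASEP of any hook type, which has up to five kinds of letters, for all $0\le q\le 1$. The proof combines an explicit formula for the weights with an insertion rule on permutations, which expands that formula without subtraction. The case of arbitrary type is left open.
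\end{abstract}

\maketitle

\section*{Introduction}

Corteel and Williams~\cite{CW} expressed the stationary distribution of the PASEP with open boundaries as a sum over permutation tableaux. In the language of Aval, Boussicault and Nadeau~\cite{ABN}, the weight of a state enumerates the tree-like tableaux of one shape, where top points, left points and crossings are marked by $1/\alpha$, $1/\beta$ and $q$. Here $\alpha$ and $\beta$ are the boundary rates and $q$ is the asymmetry. In particular each weight is a polynomial in $1/\alpha$ and $1/\beta$ with nonnegative coefficients. This is much more than the positivity of its values.

The PASEP belongs to a family of multispecies chains indexed by partitions $\lambda$, whose stationary weights are specializations of nonsymmetric Koornwinder polynomials and of their images under the Hecke algebra~\cite{Can,CGdGW}. Tableau formulas are known when $\lambda$ is a column $(1^k,0^r)$, which is the two-species chain~\cite{MV,CMW}. A combinatorial description for other $\lambda$ is a well-known problem; see for instance the introduction of~\cite{Cho}. The case $q=0$ is studied in~\cite{MVP} by means of multiline queues of type $C$, and formulas for general Koornwinder polynomials are given in~\cite{CGR}. We know of no earlier proof of positivity in $1/\alpha$ and $1/\beta$, for general $q$, beyond columns.

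In this work we prove it for hooks. Write $[k]=1+q+\dots+q^{k-1}$. Our main result is Theorem~\ref{thm:main}:\medskip

\emph{Let $\lambda=(2,1^{k-1},0^r)$, $n=k+r$, $\alpha,\beta>0$ and $0\le q\le1$. The stationary probability of each state $\mu$ equals
\[
\frac{W_\mu}{[k]\,Z_{n,r}\,Z_{n,n-1}},
\]
where $Z_{n,r}$ is the two-species partition function and $W_\mu$ is a polynomial in $1/\alpha$, $1/\beta$, $q$ and $1-q$ with nonnegative integer coefficients.}\medskip

The chain depends only on the relative order of the parts of $\lambda$, so this covers every hook with first part at least $2$. No condition is imposed on the boundary rates. Positivity is not apparent from the formula for the weights. For example, up to the factor $[3]$, the state $(1,-1,2)$ has weight
\begin{equation}\label{eq:example}
\be\,\bigl[(\al+\be+q\al\be)(\al+q\be+2)-(1-q)\al\be\bigr],\qquad \al=1/\alpha,\quad \be=1/\beta .
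\end{equation}
The coefficient of $\al\be$ inside the bracket is $4q$, so at $q=0$ the negative term is cancelled with nothing to spare.

The result falls short of the full problem. It treats hooks only, and it gives positivity in $q$ and $1-q$ rather than in $q$ alone.\medskip

The paper is organized as follows. Section~\ref{sec:defs} defines the chain and recalls the Hecke operators that govern it. Section~\ref{sec:insertion} contains our main tool, an insertion rule for these operators, and the positivity criterion that it yields. In Section~\ref{sec:weights} we find the weights of the hook chain, and in Section~\ref{sec:positivity} we apply the criterion to them. Section~\ref{sec:conclusion} explains where the method stops.

\section{Definitions and Notation}\label{sec:defs}

\subsection{The Markov chain}

Let $\lambda$ be a partition with $n$ parts, zeros allowed. A \emph{state} is a word $\mu\in\mathbb Z^n$ such that $(|\mu_1|,\dots,|\mu_n|)$ is a rearrangement of $\lambda$. It is \emph{sorted} if it is weakly increasing.

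\begin{defi}[Open PASEP of type $\lambda$]
Given $\alpha,\beta>0$ and $q\ge0$, this is the continuous-time chain with the following transitions:

(1) adjacent letters are exchanged at rate $1$ if $\mu_l>\mu_{l+1}$, and at rate $q$ if $\mu_l<\mu_{l+1}$;

(2) if $\mu_1<0$, it changes sign at rate $\alpha$;

(3) if $\mu_n>0$, it changes sign at rate $\beta$.
\end{defi}

The sorted state with no positive letter can be reached from every state, so the stationary distribution is unique. The usual PASEP is the case $\lambda=(1^n)$.

\subsection{Hecke operators}

We regard $q,\al=1/\alpha,\be=1/\beta$ as indeterminates, and work with Laurent polynomials in $z_1,\dots,z_n$ over $\mathbb Q(q,\al,\be)$. Put
\[
a=(1-q)\al-1,\qquad b=(1-q)\be-1,\qquad
A_l=\frac{z_l^{-1}+a}{1-q},\qquad B_l=\frac{z_l+b}{1-q}.
\]
At the point $\one=(1,\dots,1)$ we have $A_l=\al$ and $B_l=\be$. For a set $S$ of indices, $A_S$ and $B_S$ denote the products over $l\in S$. Intervals of integers are written $[m,n]$.

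Let $s_l$ exchange $z_l$ and $z_{l+1}$. For $1\le l<n$ define the Demazure--Lusztig operators
\[
U_l=q+\frac{z_l-qz_{l+1}}{z_l-z_{l+1}}(s_l-1),\qquad T_l=U_l+1-q .
\]
The $U_l$ satisfy the braid relations and $U_lT_l=q$. Thus $U_w$ is defined for $w\in\Sn_n$ by any reduced word, and
\begin{equation}\label{eq:T}
T_lU_w=\begin{cases}U_{s_lw}+(1-q)U_w&\text{if }s_lw>w,\\ q\,U_{s_lw}&\text{if }s_lw<w,\end{cases}
\end{equation}
with the same rule for multiplication on the right. A polynomial $g$ symmetric in $z_l,z_{l+1}$ commutes with $U_l$, and satisfies $U_lg=qg$ and $T_lg=g$. A direct computation gives the operator identities
\begin{equation}\label{eq:comm}
U_l\,z_{l+1}=z_l\,T_l,\qquad U_l\,z_l^{-1}=z_{l+1}^{-1}\,T_l,\qquad U_l\,B_{l+1}=B_l\,U_l+z_l .
\end{equation}

The \emph{mirror map} sends $z_l$ to $z_{n+1-l}^{-1}$ and exchanges $\al$ with $\be$. It exchanges $A_l$ with $B_{n+1-l}$ and conjugates $U_l$ to $U_{n-l}$. On states it acts by $\mu\mapsto(-\mu_n,\dots,-\mu_1)$.

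\subsection{Exchange relations and tableaux}

Suppose that for each sorted state $\nu$ we are given a polynomial $G_\nu$, symmetric in $z_l,z_{l+1}$ whenever $\nu_l=\nu_{l+1}$. The family \emph{generated} by these polynomials is $G_\mu=U_wG_\nu$, where $\nu$ is the sorted rearrangement of $\mu$ and $w$ is the shortest permutation with $w\nu=\mu$. By the standard properties of minimal coset representatives,
\begin{equation}\label{eq:exchange}
U_lG_\mu=G_{s_l\mu}\ \text{ if }\mu_l<\mu_{l+1},\qquad U_lG_\mu=qG_\mu\ \text{ if }\mu_l=\mu_{l+1}.
\end{equation}

Let $s_n$ invert $z_n$, and let it act on states by changing the sign of $\mu_n$. A family satisfies the \emph{right boundary condition} if
\begin{itemize}
\item for $\mu_n=0$, the polynomial $G_\mu$ is invariant under $s_n$;
\item for $\mu_n>0$, both $G_\mu/B_n$ and $G_\mu+G_{s_n\mu}$ are Laurent polynomials invariant under $s_n$.
\end{itemize}
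The \emph{left boundary condition} is its mirror image. The next statement is the method of~\cite{Can,CGdGW}; we include the proof in our normalization.

\begin{prop}\label{prop:stationary}
If a family satisfies~\eqref{eq:exchange} and both boundary conditions, then the values $G_\mu(\one)$ solve the balance equations of the chain.
\end{prop}

\begin{proof}
By~\eqref{eq:exchange} and $U_lT_l=q$, the polynomial $(U_l-q)G_\mu$ equals $G_{s_l\mu}-qG_\mu$, $0$ or $qG_{s_l\mu}-G_\mu$, according as $\mu_l$ is smaller than, equal to or larger than $\mu_{l+1}$. At $\one$ this is the net flow into $\mu$ caused by exchanges at $l,l+1$. By the definition of $U_l$ it is also $(1-q)(\partial_{l+1}-\partial_l)G_\mu(\one)$, where $\partial_l=\partial/\partial z_l$. The total net inflow from exchanges is therefore $(1-q)(\partial_n-\partial_1)G_\mu(\one)$.

If $H$ is invariant under $s_n$, then $\partial_nH(\one)=0$. Hence $(1-q)\partial_nG_\mu(\one)$ equals $\beta G_\mu(\one)$, $0$ or $-\beta G_{s_n\mu}(\one)$, according as $\mu_n$ is positive, zero or negative. This is the net outflow at the right boundary. In the same way $-(1-q)\partial_1G_\mu(\one)$ is the net outflow at the left boundary.
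\end{proof}

For $i+j\le n$ put
\[
L_{i,j}=A_{[1,i]}\,B_{[n-j+1,n]} .
\]
Let $(\Psi_\tau)$ be the family of type $(1^k,0^r)$ generated by $\Psi_{((-1)^i,0^r,1^j)}=L_{i,j}$, and let $Z_{n,r}=\sum_\tau\Psi_\tau(\one)$. The $\Psi_\tau(\one)$ are the stationary weights of the two-species chain~\cite{Can}; this also follows from Remark~\ref{rem:column}. For $r=0$ they are proportional to the tableau weights of~\cite{CW}, and both equal $\be^n$ at $\tau=(1^n)$. So, by the correspondence in~\cite{ABN},
\[
\Psi_\tau(\one)=\sum_t\al^{\,\mathrm{top}(t)}\,\be^{\,\mathrm{left}(t)}\,q^{\mathrm{cr}(t)},
\]
the sum being over the tree-like tableaux of size $n+1$ whose shape is encoded by $\tau$.

\section{An insertion rule}\label{sec:insertion}

Tree-like tableaux evaluate $U_wL_{i,j}$ when the inversions of $w$ form a Ferrers diagram. For hooks we need other permutations, and polynomials in which one variable carries several factors.

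\subsection{The positivity criterion}

\begin{defi}[Positive polynomial]
Let $\PP$ be the set of finite sums of products of the elements
\[
q,\quad 1-q,\quad z_l,\quad z_l^{-1},\quad A_l,\quad B_l\qquad(1\le l\le n).
\]
A Laurent polynomial $g$ is \emph{positive} if $U_wg\in\PP$ for every $w\in\Sn_n$.
\end{defi}

The constant $1$ is positive, and the mirror map preserves positivity. The value at $\one$ of an element of $\PP$ lies in $\mathbb N[\al,\be,q,1-q]$.

\begin{thm}\label{thm:criterion}
Let $g$ be a positive polynomial.

(A) The polynomials $T_lg$ and $z_ng$ are positive.

(B) Let $S=[m,n]$. If $U_vg$ is positive for every permutation $v$ of $S$, then $B_Sg$ is positive. This applies in particular when $g$ is symmetric in the variables indexed by $S$.
\end{thm}

The proof rests on the following operation on permutations, written as words.

\begin{defi}[Insertion]\label{defi:insertion}
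Let $u$ be a permutation of $1,\dots,t-1$, and let $1\le p\le t$. To \emph{insert $t$ from position $p$}, do one of the following:

(1) Put $t$ in position $p$, with weight $B_p$.

(2) Put $t$ in a position $h+1>p$, with weight $z_p$. Then, for $l=h-1,h-2,\dots,p$ in turn, inspect the letters in positions $l$ and $l+1$. If they decrease, exchange them, with weight $q$. If they increase, either exchange them, with weight $1$, or leave them, with weight $1-q$.

The weight of a sequence of insertions is the product of all the weights met.
\end{defi}

We identify $u\in\Sn_n$ with the word $u^{-1}(1)\cdots u^{-1}(n)$, so that left multiplication by $s_l$ exchanges the letters in positions $l$ and $l+1$.

\begin{lemma}\label{lemma:insertion}
Let $S=[m,n]$ and let $w\in\Sn_n$ be increasing on $S$. Delete the letters of $S$ from the word of $w$. Then insert $t$ from position $w(t)$, for $t=m,\dots,n$ in turn. If $c_u\in\PP$ is the total weight of the ways of arriving at $u$, then as operators
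\[
U_w\,B_S=\sum_{u\in\Sn_n}c_u\,U_u .
\]
\end{lemma}

\begin{proof}
Let $v\in\Sn_{m-1}$ be the word left after the deletion. Put $p_t=w(t)$ and $C_t=U_{p_t}U_{p_t+1}\cdots U_{t-1}$. Since $p_m<\dots<p_n$, we have the reduced factorization $U_w=C_n\cdots C_m\,U_v$. The factor $B_t$ commutes with $U_v$ and with $C_{t'}$ for $t'<t$, so
\[
U_wB_S=(C_nB_n)\cdots(C_mB_m)\,U_v .
\]
Write $p=p_t$. The third identity of~\eqref{eq:comm}, followed by the first, gives
\begin{align*}
C_tB_t&=B_p\,C_t+\sum_{h=p}^{t-1}U_p\cdots U_{h-1}\;z_h\;U_{h+1}\cdots U_{t-1}\\
&=B_p\,C_t+z_p\sum_{h=p}^{t-1}T_p\cdots T_{h-1}\;U_{h+1}\cdots U_{t-1}.
\end{align*}
The coefficients $B_p$ and $z_p$ involve only the variable $z_{p_t}$. The operators coming from $t'>t$ all have indices at least $p_{t'}>p_t$, so these coefficients can be moved to the far left.

For $u\in\Sn_{t-1}$, the product $U_{h+1}\cdots U_{t-1}U_u$ is reduced, and corresponds to putting $t$ in position $h+1$. Likewise $C_tU_u$ corresponds to putting $t$ in position $p$. Finally, by~\eqref{eq:T}, the operators $T_{h-1},\dots,T_p$ act as in case (2) of Definition~\ref{defi:insertion}.
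\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $T_lg$, expand $U_wT_l$ by the right-hand version of~\eqref{eq:T}. For $z_ng$, write $U_w=U_p\cdots U_{n-1}U_v$ with $v\in\Sn_{n-1}$. Then $U_wz_n=z_pT_p\cdots T_{n-1}U_v$ by~\eqref{eq:comm}, and~\eqref{eq:T} applies again.

For (B), write $U_w=U_{w'}U_v$, where $w'$ is increasing on $S$ and $v$ permutes $S$. As $B_S$ commutes with $U_v$, Lemma~\ref{lemma:insertion} gives
\[
U_wB_Sg=U_{w'}B_S\,(U_vg)=\sum_uc_u\,U_u(U_vg),
\]
which lies in $\PP$ because $U_vg$ is positive.
\end{proof}

\subsection{Two families of positive polynomials}

By the mirror image of (B), $A_{[1,i]}$ is positive. It is symmetric in the last $j$ variables when $i+j\le n$, so (B) gives:

\begin{cor}\label{cor:L}
The polynomials $L_{i,j}$ are positive.
\end{cor}

In the next family, a variable may carry both a factor $A$ and a factor $B$. This is the case that accounts for the cancellation in~\eqref{eq:example}.

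\begin{prop}\label{prop:overlap}
Let $i\ge0$, $j\ge1$ and $i+j\le n$. Then the polynomial
\[
X_{i,j}=\frac{L_{i,j}}{1-q}\Bigl(z_n^{-1}+a+(1-q)\sum_{i<l<n}z_l^{-1}\Bigr)
\]
is positive.
\end{prop}

\begin{proof}
For $i<p\le n$ put $g_p=T_{p-1}\cdots T_{i+1}A_{[1,i+1]}$. These polynomials are positive by Theorem~\ref{thm:criterion}(A). Since $T_lz_l^{-1}=z_{l+1}^{-1}+(1-q)z_l^{-1}$ as polynomials, we have
\[
g_p=\frac{A_{[1,i]}}{1-q}\Bigl(z_p^{-1}+a+(1-q)\sum_{i<l<p}z_l^{-1}\Bigr).
\]
Thus $X_{i,j}=B_Sg_n$ with $S=[n-j+1,n]$, and $g_n$ is symmetric in the variables indexed by $S\setminus\{n\}$.

If $v$ permutes $S$, then $U_v=U_p\cdots U_{n-1}U_{v'}$, where $p\in S$ and $v'$ permutes $S\setminus\{n\}$. Let $\ell$ be the length of $v'$. From $U_lT_l=q$ we get $U_vg_n=q^{\ell+n-p}g_p$, which is positive. Theorem~\ref{thm:criterion}(B) now applies.
\end{proof}

\section{The weights of the hook chain}\label{sec:weights}

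From now on $\lambda=(2,1^{k-1},0^r)$ and $n=k+r$.

\subsection{The formula}

Consider a sorted state with $i$ negative and $j$ positive letters, where $i+j=k$. Its zeros occupy $O=[i+1,i+r]$ and its positive letters occupy $P=[i+r+1,n]$. Put
\[
\sigma_i=\sum_{l\in O}z_l+[r]\,b,\qquad \bar\sigma_i=\sum_{l\in O}z_l^{-1}+[r]\,a,
\]
and
\begin{align*}
f^+_{i,j}&=z_n+q^{i+r}b+\Bigl(z_n^{-1}+a+(1-q)\sum_{i<l<n}z_l^{-1}\Bigr)+\frac{q^k\bar\sigma_i+q^i\sigma_i}{[k]},\\
f^-_{i,j}&=z_1^{-1}+q^{j+r}a+\Bigl(z_1+b+(1-q)\sum_{1<l\le i+r}z_l\Bigr)+\frac{q^k\sigma_i+q^j\bar\sigma_i}{[k]}.
\end{align*}

\begin{defi}\label{defi:F}
Let $(F_\mu)$ be the family generated by
\[
F_{((-1)^i,\,0^r,\,1^{j-1},\,2)}=\frac{L_{i,j}\,f^+_{i,j}}{1-q},\qquad
F_{(-2,\,(-1)^{i-1},\,0^r,\,1^j)}=\frac{L_{i,j}\,f^-_{i,j}}{1-q}.
\]
\end{defi}

These polynomials have the required symmetries. The mirror map exchanges $f^+_{i,j}$ and $f^-_{j,i}$, so it preserves the family.

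\begin{thm}\label{thm:weights}
The family $(F_\mu)$ satisfies both boundary conditions. Hence the values $F_\mu(\one)$ solve the balance equations of the chain of type $\lambda$.
\end{thm}

For the proof we introduce one more operator:
\[
\Delta g=\frac{g-s_ng}{z_n^{-1}-z_n},\qquad U_n=(z_n+b)\,\Delta .
\]
The operators $U_1,\dots,U_n$ satisfy the braid relations of the hyperoctahedral group $\langle s_1,\dots,s_n\rangle$. This is Noumi's representation~\cite{Noumi,Sahi}, with the variables inverted and one of the two parameters of the last generator set to $0$.

The following lemma describes the effect of moving the last negative letter to the right end and changing its sign.

\begin{lemma}\label{lemma:flip}
Let $i\ge1$, and let $g$ depend only on $z_1,\dots,z_{i+r}$. Then
\[
U_nU_{n-1}\cdots U_i\,(L_{i,j}\,g)=L_{i-1,j+1}\,\EE(g),
\]
where $\EE(g)=\Delta\,U_{n-1}\cdots U_i\bigl((z_i^{-1}+a)g\bigr)$. The map $\EE$ is linear over the Laurent polynomials in $z_1,\dots,z_{i-1}$, and
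\begin{gather*}
\EE(1)=1,\qquad \EE(z_i)=-q^{j+r}a,\qquad \EE(\sigma_i)=\sigma_{i-1},\qquad \EE(\bar\sigma_i)=q\,\bar\sigma_{i-1},\\
\EE(z_i^{-1})=z_n+z_n^{-1}+a+(1-q)\sum_{i\le l<n}z_l^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
The factor $A_{[1,i-1]}$ commutes with all the operators involved, and $B_P$ commutes with $U_i,\dots,U_{i+r-1}$. For $l=i+r,\dots,n-1$ in turn, use $U_lB_{l+1}=B_lU_l+z_l$.

The summand $z_l$ produces a polynomial $h\,B_{[l+2,n]}$, where $h$ depends only on $z_1,\dots,z_l$. The operator $U_{n-1}\cdots U_{l+1}$ sends it to $h\prod_{l<m<n}(qB_m+z_m)$, which does not involve $z_n$ and is killed by $U_n$. So only the summands $B_lU_l$ contribute. This proves the first formula.

Next let $C=U_{m-1}\cdots U_i$, with $i\le m\le n$. We write $\equiv$ for equality up to a Laurent polynomial in $z_1,\dots,z_{m-1}$. By induction on $m$,
\[
C(1)=q^{m-i},\qquad C(z_i^{-1})=z_m^{-1},\qquad C(z_i)\equiv q^{m-i}z_m,
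\]
\[
C(z_i^{-2})=z_m^{-2}+(1-q)z_m^{-1}\sum_{i\le l<m}z_l^{-1}.
\]
Take $m=n$. Since $\Delta$ sends $1,z_n^{-1},z_n,z_n^{-2}$ to $0,1,-1,z_n+z_n^{-1}$ respectively, we obtain $\EE(1)$, $\EE(z_i)$ and $\EE(z_i^{-1})$.

Now take $m=i+r$, and put $e=\sum_{i\le l<m}z_l$ and $\bar e=\sum_{i\le l<m}z_l^{-1}$. The sums $z_m+e$ and $z_m^{-1}+\bar e$ commute with $C$. Therefore
\begin{align*}
C\Bigl((z_i^{-1}+a)\sum_{l\in O}z_l\Bigr)&=(z_m+e)(z_m^{-1}+q^ra)-C(1+az_i)\equiv z_m^{-1}e,\\
C\Bigl((z_i^{-1}+a)\sum_{l\in O}z_l^{-1}\Bigr)&=(z_m^{-1}+\bar e)(z_m^{-1}+q^ra)-C(z_i^{-2}+az_i^{-1})\\
&\equiv z_m^{-1}\bigl(q\bar e+(q^r-1)a\bigr).
\end{align*}
The remaining operator $\Delta\,U_{n-1}\cdots U_m$ sends $1$ to $0$ and $z_m^{-1}$ to $1$. As $[r]+q^r-1=q[r]$, the values of $\EE(\sigma_i)$ and $\EE(\bar\sigma_i)$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
By mirror symmetry it is enough to prove the right boundary condition.

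Let $\nu=(-2,(-1)^{k-1},0^r)$. Since
\begin{equation}\label{eq:k}
1-q+\frac{q^k}{[k]}=\frac1{[k]},
\end{equation}
both $z_l$ and $z_l^{-1}$ have coefficient $1/[k]$ in $f^-_{k,0}$ for $l>k$. So $F_\nu$ is invariant under the stabilizer of $\nu$ in the hyperoctahedral group.

For any state $\mu$, put $G_\mu=U_wF_\nu$, where $w$ is the shortest signed permutation with $w\nu=\mu$. By the properties of minimal coset representatives, $(G_\mu)$ satisfies~\eqref{eq:exchange}. Moreover $U_nG_\mu=G_{s_n\mu}$ if $\mu_n<0$, and $U_nG_\mu=0$ if $\mu_n=0$. For every $g$, the polynomials
\[
\Delta g\qquad\text{and}\qquad g+U_ng=\Delta\bigl((z_n^{-1}+b)g\bigr)
\]
are invariant under $s_n$. Hence $(G_\mu)$ satisfies the right boundary condition.

It remains to show that $G_\mu=F_\mu$, and by~\eqref{eq:exchange} we may assume that $\mu$ is sorted. Every sorted state is obtained from $\nu$ by several moves of the first kind below, followed by at most one move of the second kind.\smallskip

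\emph{The last letter $-1$ moves to the right end and changes sign.} Here $i\ge2$ and the first letter is $-2$. By Lemma~\ref{lemma:flip} we must check that $\EE(f^-_{i,j})=f^-_{i-1,j+1}$. The terms $q^{j+r}a+(1-q)z_i$ are sent to $q^{j+r+1}a$. The sum $\sum_{l\in O}z_l$ is sent to $\sum_{i\le l<i+r}z_l$. The terms $q^k\sigma_i+q^j\bar\sigma_i$ are sent to $q^k\sigma_{i-1}+q^{j+1}\bar\sigma_{i-1}$. All other terms are fixed, as required.\smallskip

\emph{The letter $-2$ moves to the right end and changes sign.} The operator $U_{i-1}\cdots U_1$ commutes with $L_{i,j}$ and sends $z_1^{-1}$ to $z_i^{-1}$. It sends
\[
z_1+(1-q)\sum_{1<l\le i}z_l=T_1\cdots T_{i-1}(z_i)
\]
to $q^{i-1}z_i$. By~\eqref{eq:k}, it therefore sends $f^-_{i,j}$ to
\[
z_i^{-1}+q^{i-1}\Bigl(z_i+q^{j+r}a+q^rb+\frac{\sigma_i+q^j\bar\sigma_i}{[k]}\Bigr).
\]
The map $\EE$ kills $z_i+q^{j+r}a$. So the image of this polynomial under $\EE$ is
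\[
\EE(z_i^{-1})+q^{i-1+r}b+\frac{q^{i-1}\sigma_{i-1}+q^k\bar\sigma_{i-1}}{[k]}=f^+_{i-1,j+1}.
\]
Thus $G=F$. The last assertion is Proposition~\ref{prop:stationary}.
\end{proof}

\begin{rem}\label{rem:column}
The same argument, using only $\EE(1)=1$, shows that $(\Psi_\tau)$ satisfies both boundary conditions.
\end{rem}

\subsection{The partition function}

The factorization of the partition function into two-species partition functions is due to Cantini, Garbali, de Gier and Wheeler~\cite{CGdGW}. We check it directly, in order to fix the normalization. Let $\operatorname{sgn}\mu\in\{-1,0,1\}^n$ be the word of signs of $\mu$, and put
\[
\Lambda=\frac1{1-q}\Bigl(\sum_{l=1}^n(z_l+z_l^{-1})+[n](a+b)\Bigr).
\]
For the type $(1,0^{n-1})$, the polynomials $\Psi_\tau$ are the $(z_l^{-1}+q^{l-1}a)/(1-q)$ and the $(z_l+q^{n-l}b)/(1-q)$. Their sum is $\Lambda$, so that
\[
Z_{n,n-1}=\Lambda(\one)=[n](\al+\be)+2\sum_{l=1}^{n-1}[l].
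\]

\begin{prop}\label{prop:sum}
For every state $\tau$ of type $(1^k,0^r)$ we have $\sum_{\operatorname{sgn}\mu=\tau}F_\mu=\Lambda\Psi_\tau$. In particular $\sum_\mu F_\mu(\one)=Z_{n,r}Z_{n,n-1}$.
\end{prop}

\begin{proof}
Since $\Lambda$ is symmetric, by~\eqref{eq:exchange} we may assume that $\tau=((-1)^i,0^r,1^j)$. The states containing the letter $2$ contribute $L_{i,j}/(1-q)$ times $\sum_{p\in P}U_p\cdots U_{n-1}f^+_{i,j}$. By~\eqref{eq:k} and the computation in Proposition~\ref{prop:overlap}, the summand of index $p$ is
\[
z_p+q^{n-p}\Bigl(z_p^{-1}+(1-q)\sum_{l\in P,\ l<p}z_l^{-1}+q^r(a+q^ib)+\frac{\bar\sigma_i+q^i\sigma_i}{[k]}\Bigr).
\]
The sum over $p$ is
\[
\sum_{l\in P}(z_l+z_l^{-1})+[j]\Bigl(q^r(a+q^ib)+\frac{\bar\sigma_i+q^i\sigma_i}{[k]}\Bigr).
\]
The states containing $-2$ give the mirror expression. Using $[j]+q^j[i]=[i]+q^i[j]=[k]$ and $[r]+q^r[k]=[n]$, we find that the two add up to $(1-q)\Lambda$.
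\end{proof}

\section{Positivity of the weights}\label{sec:positivity}

\begin{thm}\label{thm:main}
Let $\lambda=(2,1^{k-1},0^r)$ and $n=k+r$. For every state $\mu$ we have $[k]F_\mu\in\PP$. Consequently
\[
W_\mu:=[k]\,F_\mu(\one)\in\mathbb N[1/\alpha,\,1/\beta,\,q,\,1-q].
\]
For all $\alpha,\beta>0$ and $0\le q\le1$, the stationary probability of $\mu$ in the open PASEP of type $\lambda$ is $W_\mu/\bigl([k]Z_{n,r}Z_{n,n-1}\bigr)$.
\end{thm}

\begin{proof}
By mirror symmetry we may assume that $\mu$ contains the letter $2$. Let $\nu=((-1)^i,0^r,1^{j-1},2)$ be its sorted rearrangement, and $w$ the shortest permutation with $w\nu=\mu$. We have
\[
\frac{z_n+q^{i+r}b}{1-q}=q^{i+r}B_n+[i+r]z_n,
\]
\[
\frac{\bar\sigma_i}{1-q}=\sum_{m\in O}U_{m-1}\cdots U_{i+1}A_{i+1},\qquad
\frac{\sigma_i}{1-q}=\sum_{m\in O}U_m\cdots U_{i+r-1}B_{i+r}.
\]
So Definition~\ref{defi:F} can be rewritten as
\begin{align*}
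[k]F_\nu={}&[k]\Bigl(q^{i+r}B_nL_{i,j}+[i+r]\,z_nL_{i,j}+X_{i,j}\Bigr)\\
&+q^k\sum_{m\in O}U_{m-1}\cdots U_{i+1}L_{i+1,j}
+q^i\sum_{m\in O}U_m\cdots U_{i+r-1}L_{i,j+1}.
\end{align*}
The polynomials $B_nL_{i,j}$ and $z_nL_{i,j}$ are positive by Corollary~\ref{cor:L} and Theorem~\ref{thm:criterion}, where for the first we take $S=\{n\}$. The polynomial $X_{i,j}$ is positive by Proposition~\ref{prop:overlap}. Hence $U_w$ sends the first line into $\PP$.

Each summand in the second line has the form $U_vL$, where $v$ permutes $O$ and $L$ is positive. Since $w$ is increasing on $O$, we have $U_wU_vL=U_{wv}L\in\PP$. This proves that $[k]F_\mu\in\PP$.

The balance equations of Theorem~\ref{thm:weights} and the sum in Proposition~\ref{prop:sum} are now identities between polynomials in $q,\al,\be$, after clearing the factors $[k]$, $\alpha$ and $\beta$. They may therefore be specialized at any $0\le q\le1$. The normalizing factor is then strictly positive, and the stationary distribution is unique.
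\end{proof}

The proof is constructive. Unwinding it expresses $W_\mu$ through the insertion of Definition~\ref{defi:insertion}, its mirror image and the rule~\eqref{eq:T}, and no two terms ever cancel. For $\lambda=(2,1)$ the values $F_\mu(\one)$ are
\begin{align*}
(1,2)&:\ \be^2(\al+\be+1), & (-1,2)&:\ \al\be\,(\al+q\be+1),\\
(2,1)&:\ \be^2(q\al+q\be+1), & (2,-1)&:\ (\al+\be+q\al\be)(\al+q\be+1),
\end{align*}
together with their mirror images.

The theorem also gives marginals of chains with any number of species.

\begin{cor}
Let $\lambda$ be any partition with $\lambda_1>\lambda_2$, and let $1\le c\le\lambda_1$. In the stationary chain of type $\lambda$, record the position of the letter $\pm\lambda_1$, and the positions and signs of all letters of absolute value at least $c$. The law of this record is given by Theorem~\ref{thm:main}, where $k$ is the number of parts of $\lambda$ that are at least $c$.
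\end{cor}

\begin{proof}
The record is obtained by applying an odd, weakly increasing map to the letters. Such a map projects the chain of type $\lambda$ onto the chain of the resulting type, here $(2,1^{k-1},0^{n-k})$.
\end{proof}

\section{Further results and questions}\label{sec:conclusion}

Theorem~\ref{thm:criterion} applies to more polynomials than we have needed. Take any product of factors $B_{[m,n]}$ and $A_{[1,i]}$ in which every interval of the first kind is disjoint from every interval of the second kind. Such a product is positive: multiply first by the factors $A$ and then by the factors $B$, each time from the longest interval to the shortest. The proof is unchanged if each factor has its own parameter $a$ or $b$. The insertion thus extends the positivity of tableau generating functions from Ferrers diagrams to all permutations, with any number of boundary parameters.

The main question is whether Theorem~\ref{thm:main} holds for every $\lambda$, with a suitable product of $q$-integers in place of $[k]$. The obstacle is the overlap between factors $A$ and $B$, which destroys positivity in general. For instance, at $q=0$,
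\[
\bigl(U_1U_2U_1(A_1A_2B_2B_3)\bigr)(\one)=\al+\be-\al\be .
\]
For a hook, the overlap occurs at one end of the sorted state only, and Proposition~\ref{prop:overlap} controls it. When $2$ and $-2$ are both present it occurs at both ends, and our argument does not apply.

Two other questions remain for hooks themselves. Does $W_\mu$ have nonnegative coefficients in $q$, without the help of $1-q$, as it does in the examples above? And does positivity persist when letters may change sign in both directions at each boundary, as it does for columns~\cite{CMW}?

\begin{thebibliography}{CGdGW}

\bibitem[ABN]{ABN} J.-C. Aval, A. Boussicault and P. Nadeau, \emph{Tree-like tableaux}, arXiv:1109.0371.

\bibitem[Can]{Can} L. Cantini, \emph{Asymmetric simple exclusion process with open boundaries and Koornwinder polynomials}, arXiv:1506.00284.

\bibitem[CGdGW]{CGdGW} L. Cantini, A. Garbali, J. de Gier and M. Wheeler, \emph{Koornwinder polynomials and the stationary multi-species asymmetric exclusion process with open boundaries}, arXiv:1607.00039.

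\bibitem[CK+]{Cho} Y. Cho, D. Kim, J. S. Kim, H. Lee, J. Liu and M. Song, \emph{An explicit formula for Koornwinder moments and Rains' positivity conjecture}, arXiv:2606.14241.

\bibitem[CGR]{CGR} L. Colmenarejo, L. Gagnon and A. Ram, \emph{Formulas for Koornwinder polynomials}, arXiv:2608.02810.

\bibitem[CMW]{CMW} S. Corteel, O. Mandelshtam and L. Williams, \emph{Combinatorics of the two-species ASEP and Koornwinder moments}, arXiv:1510.05023.

\bibitem[CW]{CW} S. Corteel and L. Williams, \emph{Tableaux combinatorics for the asymmetric exclusion process}, Adv. in Appl. Math. \textbf{39} (2007), 293--310.

\bibitem[MVP]{MVP} O. Mandelshtam and J. Valencia-Porras, \emph{Type $C$ multiline queues and the open-boundary TASEP}, arXiv:2607.24637.

\bibitem[MV]{MV} O. Mandelshtam and X. Viennot, \emph{Tableaux combinatorics of the two-species PASEP}, J. Combin. Theory Ser. A \textbf{159} (2018), 215--239.

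\bibitem[Nou]{Noumi} M. Noumi, \emph{Macdonald--Koornwinder polynomials and affine Hecke rings} (in Japanese), S\=urikaisekikenky\=usho K\=oky\=uroku \textbf{919} (1995), 44--55.

\bibitem[Sah]{Sahi} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. (2) \textbf{150} (1999), 267--282.

\end{thebibliography}

\end{document}
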